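\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tstar}{\mathbin{\widetilde{\star}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

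\begin{document}

\title{Projectively and conformally invariant star-products via central elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duval, El Gradechi and Ovsienko showed that the fiberwise polynomial functions
on $T^*M$ carry exactly one homogeneous invariant star-product when $M$ is the
model space of projective or of conformal geometry. We give a short,
self-contained proof, the same for both geometries. Existence and uniqueness
both come from one fact: the centre of the enveloping algebra separates symbols
of different degrees. Neither locality nor continuity is assumed. We also give
a counterexample to their second uniqueness statement, in which homogeneity is
dropped and star-products are compared up to invariant equivalence and
reparametrization.
\end{abstract}

\noindent
\textbf{Keywords:} Star-product, equivariant quantization, projective geometry,
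conformal geometry, enveloping algebra.

\section{Introduction}

Deformation quantization \cite{BFFLS} describes a quantum system by deforming
the product of its classical observables, in the sense of Gerstenhaber
\cite{Ger}. On a cotangent bundle $T^*M$ a natural algebra of observables is
$\cS=\bigoplus_{k\geq0}\cS_k$, where $\cS_k$ consists of the smooth complex
functions that are homogeneous polynomials of degree $k$ on each fiber. We put
$\cS_k=0$ for $k<0$, and write $\nu=i\hbar$.

\begin{defi}
A \emph{star-product} on $\cS$ is an associative product on $\cS[[\nu]]$
obtained by extending to formal series a rule
\begin{equation}\label{star}
F\star G=FG+\frac{\nu}{2}\{F,G\}+\sum_{r\geq2}\nu^rB_r(F,G),
\end{equation}
where the $B_r:\cS\times\cS\to\cS$ are arbitrary $\bbC$-bilinear maps. It is
\emph{homogeneous} if $B_r(\cS_k,\cS_\ell)\subset\cS_{k+\ell-r}$ for all
$r,k,\ell$.
\end{defi}

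Star-products are plentiful, but a large symmetry group can select one. In this
article $n=p+q\geq1$, and $(\fG,M)$ is one of the pairs
$$
\big(\SL(n+1,\bbR),\ \bbR\mathrm{P}^n\big),
\qquad
\big(\SO_0(p+1,q+1),\ (S^p\times S^q)/\bbZ_2\big).
$$
The main theorem of Duval, El Gradechi and Ovsienko \cite[Theorem~5.1]{DEO}
states that \emph{$\cS$ carries one and only one homogeneous $\fG$-invariant
star-product}. We reprove it as Theorem~\ref{Main}.

In \cite{DEO}, existence is deduced from the equivariant quantization theorems
of Lecomte and Ovsienko \cite{LO} and of Duval, Lecomte and Ovsienko
\cite{DLO}. The first rests on explicit formulas. The second diagonalizes the
quadratic Casimir operator, as was done in dimension one in \cite{CMZ}; some
eigenvalues coincide, and one must show that this does no harm. The Casimir
method was extended to other geometries in \cite{BM,CS}. Michel \cite{Mic}
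related its exceptional cases to invariant operators on symbols, and Fox
\cite{Fox} constructed the projective star-product from an ambient connection.
The only proof of uniqueness known to us is that of \cite{DEO}. It requires a
locality lemma for invariant bilinear maps, the
Hochschild--Kostant--Rosenberg theorem for local cocycles, and a determination
of the commutant of $\fG$ in each geometry by classical invariant theory.

None of these results is used below. We show that, for each $k$, a central
element $z_k$ of the enveloping algebra acts as $1$ on $\cS_k$ and as $0$ in
lower degrees (Proposition~\ref{Central}). No Casimir eigenvalue has to be
computed, because the question reduces to finite-dimensional modules. The
equivariant quantization is then just $z_k^k$, applied to any differential
operator with the given principal symbol. For uniqueness, the universal
property of the symmetric algebra turns the first difference between two
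star-products into an invariant operator that lowers the degree. Such an
operator commutes with $z_k$, and so it vanishes.

Several ideas are borrowed. Splitting a filtration by central elements is a
standard device in parabolic geometry; see, e.g., \cite{Kro}. The closest
precedent for our reduction to finite dimensions is the work of Brylinski
\cite{Bry}. She quantized the algebraic part of $\cS$ by complete reducibility,
noted that it is multiplicity free in cases that include ours, and raised the
problem of extending the result to smooth symbols. The transposition argument
of Section~\ref{Existence} is that of \cite{DLO,Bry}. From \cite{DEO} we keep
the plan of studying the first difference between two star-products, removing
its skew part by translations and homotheties, and looking for an invariant
primitive of what remains. Lemma~\ref{Group} adapts the small divisor method
of Meisters \cite{Mei1,Mei2}.

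A second result, \cite[Theorem~5.7]{DEO}, asserts that every $\fG$-invariant
star-product is obtained from the homogeneous one by a $\fG$-equivalence and a
change of parameter. We do not reprove it, because it is false as stated:
Proposition~\ref{Counter} gives a counterexample for every pair $(\fG,M)$.
All references to statements of \cite{DEO} are to its arXiv version.

Section~\ref{Generalities} fixes the notation. The central elements are
constructed in Section~\ref{Operators}. Existence is proved in
Section~\ref{Existence}; uniqueness and the counterexample occupy
Section~\ref{Uniqueness}. Section~\ref{Conclusion} discusses the scope of the
method.

\section{Symbols, differential operators and invariance}\label{Generalities}

\subsection{Symbols and differential operators}\label{Symbols}

We identify a complex vector field $X$ with the function $X^i\xi_i\in\cS_1$.
It acts on $\cS$ by the derivation $L_X=\{X,\cdot\,\}$, where
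$\{F,G\}=\partial_{\xi_i}F\,\partial_{x^i}G-\partial_{x^i}F\,\partial_{\xi_i}G$.

The algebra $\cS$ is the symmetric algebra of the module $\cS_1$ over
$\cS_0=C^\infty(M)$:
\begin{equation}\label{Sym}
\cS=\Sym_{\cS_0}(\cS_1).
\end{equation}
Indeed, the natural map $\Sym^k_{\cS_0}\Gamma(V)\to\Gamma(\Sym^kV)$ is
bijective for a trivial vector bundle $V$. It is therefore bijective for a
direct summand of a trivial bundle, such as $TM\otimes\bbC$.

For $\lambda\in\bbR$, let $\cD_\lambda$ be the algebra of differential
operators on complex $\lambda$-densities, and let $\cD_\lambda^k$ consist of
the operators of order at most $k$, with $\cD^{-1}_\lambda=0$. Diffeomorphisms
act on $\cD_\lambda$ by conjugation. A vector field $X$ acts by
$[L_X^\lambda,\cdot\,]$, where $L_X^\lambda$ is the Lie derivative of
densities. The principal symbol $\sigma_k:\cD^k_\lambda\to\cS_k$ commutes with
these actions, is onto, and has kernel $\cD_\lambda^{k-1}$. Principal symbols
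turn composition into the pointwise product, and commutators into Poisson
brackets.

\subsection{Two meanings of invariance}

Let $\fg$ be the Lie algebra of $\fG$, viewed as a Lie algebra of vector fields
on $M$. A star-product is \emph{$\fG$-invariant} if $\fG$ acts on it by
automorphisms, and \emph{$\fg$-invariant} if $\fg$ acts on it by derivations.
A linear map is $\fG$-invariant (resp.\ $\fg$-invariant) if it commutes with
$\fG$ (resp.\ $\fg$). Both notions are used in \cite{DEO}. Since our maps need
not be continuous, we cannot pass from one to the other by differentiating, and
we treat both. The word \emph{invariant} alone stands for either notion, the
same one throughout an argument.

\section{Central elements and invariant operators}\label{Operators}

\subsection{What the two geometries have in common}\label{Geometry}

We need two familiar properties.
\begin{itemize}
\item[(G1)] The Lie algebra $\fg$ is semisimple.
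\item[(G2)] There is a dense chart $\bbR^n\subset M$ in which $\fg$ consists of
polynomial vector fields, and contains the translations
$\partial/\partial x^i$ and the homothety $E=x^i\,\partial/\partial x^i$.
\end{itemize}
The chart is affine in the projective case and stereographic in the conformal
case. In this chart the translations act on $\cS$ by $\partial/\partial x^i$,
and
\begin{equation}\label{LE}
L_E=x^i\frac{\partial}{\partial x^i}-\ell\qquad\text{on }\cS_\ell .
\end{equation}

\subsection{The centre separates the degrees}

Let $\cU$ be the enveloping algebra of $\fg\otimes\bbC$. It acts on each
$\cS_\ell$ and on each $\cD^\ell_\lambda$.

\begin{pro}\label{Central}
For every $k\geq0$ there is a central element $z_k\in\cU$ which acts as the
identity on $\cS_k$ and as zero on $\cS_\ell$ for all $\ell<k$.
\end{pro}

\begin{proof}
The functions $\xi_i$ correspond to the translations, so they are defined on
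all of $T^*M$. Let $\cP_\ell\subset\cS_\ell$ be the space of homogeneous
polynomials of degree $\ell$ in the $\xi_i$ with constant coefficients, and put
$V_\ell=\cU\cdot\cP_\ell$. The products of $\ell$ elements of
$\fg\subset\cS_1$ span a $\fg$-module containing $\cP_\ell$. Hence $V_\ell$ is
finite-dimensional and consists of polynomials in $(x,\xi)$.

By (\ref{LE}), all eigenvalues of $L_E$ on $W=\bigoplus_{\ell<k}V_\ell$ are
greater than $-k$, whereas $V_k$ is generated by eigenvectors with eigenvalue
$-k$. So every $\fg$-homomorphism $V_k\to W$ is zero. By Weyl's complete
reducibility theorem, $V_k$ and $W$ are sums of simple modules, and they have
no simple constituent in common.

It follows that some central $z_k$ acts as $1$ on $V_k$ and as $0$ on $W$. We
recall the standard argument. By Wedderburn's theorem, the image of $\cU$ in
$\End(V_k\oplus W)$ contains the projectors onto the isotypic components, hence
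the projector onto $V_k$ along $W$. This projector commutes with $\fg$. Under
the adjoint action $\cU$ is a sum of finite-dimensional modules, so it is
completely reducible. The projector therefore has a preimage $z_k\in\cU$ that
commutes with $\fg$.

It remains to pass from $V_\ell$ to $\cS_\ell$. In the chart, $z_k$ acts on
symbols of degree $\ell$ as a differential operator
$\sum_\alpha a_\alpha(x)\,\partial_x^\alpha$, with
$a_\alpha(x)\in\End(\cP_\ell)$. It commutes with the translations, so the
$a_\alpha$ are constant. It commutes with (\ref{LE}), so
$|\alpha|\,a_\alpha=0$. Thus it acts by the constant matrix $a_0$, which is its
restriction to $\cP_\ell\subset V_\ell$. This matrix is $1$ for $\ell=k$ and
$0$ for $\ell<k$. Since the chart is dense, the proposition follows.
\end{proof}

\subsection{Invariant operators preserve the degree}

The next lemma serves only to cover discontinuous $\fG$-invariant maps. A
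reader who is content with $\fg$-invariance may skip it.

\begin{lem}\label{Group}
Every $\fG$-invariant linear map $A:\cS_k\to\cS_\ell$ is $\fg$-invariant.
\end{lem}

\begin{proof}
Let $X\in\fg$ have a $2\pi$-periodic flow $g_t$. For $j\in\bbZ$, consider the
Fourier projector $\pi_jF=\frac1{2\pi}\int_0^{2\pi}e^{-ijt}g_t^*F\,dt$. We have
$\pi_jL_X=ij\,\pi_j$. Hence the tensor fields $\pi_jF$ decay faster than any
power of $|j|$ in every $C^N$ norm on $M$, and $F=\sum_j\pi_jF$.

Put $\theta=2\pi\sqrt2$ and $T_j=g_\theta^*-e^{ij\theta}$. As $\sqrt2$ is a
quadratic irrational, $|e^{im\theta}-e^{ij\theta}|\geq c/|m-j|$ for $m\neq j$,
with $c>0$. So $T_j$ vanishes on the image of $\pi_j$ and is invertible on its
kernel, with inverse
$\sum_{m\neq j}(e^{im\theta}-e^{ij\theta})^{-1}\pi_m$. In other words, $\pi_j$
is the projector onto the kernel of $T_j$ along the image of $T_j$. Since $A$
commutes with $T_j$, it commutes with $\pi_j$. Then
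$\pi_j(AL_X-L_XA)=ij\,(A\pi_j-\pi_jA)=0$ for all $j$, and $A$ commutes with
$L_X$.

The set of such $X$ is stable under conjugation, so it spans an ideal of
$\fg$. This ideal is non-zero, since it contains a rotation. Now $\fg$ is
simple, except for
$\mathrm{o}(2,2)=\mathrm{sl}(2,\bbR)\oplus\mathrm{sl}(2,\bbR)$, where each
summand contains a non-zero element with periodic flow. The ideal is thus all
of $\fg$.
\end{proof}

\begin{cor}\label{Degree}
Every invariant linear map $\cS\to\cS$ preserves each $\cS_k$.
\end{cor}

\begin{proof}
Each component $\cS_k\to\cS_\ell$ of the map is invariant, so it commutes with
$\cU$ (by Lemma~\ref{Group} in the case of $\fG$). If $k\neq\ell$, then
$z_{\max(k,\ell)}$ is the identity on one of the two spaces and zero on the
other, so this component vanishes.
\end{proof}

\section{Existence of the invariant star-product}\label{Existence}

\subsection{The quantization map}

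The main theorem needs only $\lambda=\half$. The other weights are used in
Section~\ref{NonHomog}.

\begin{pro}\label{Quant}
There is a unique $\fg$-equivariant linear map $\cQ_\lambda:\cS\to\cD_\lambda$
sending each $F\in\cS_k$ to an element of $\cD_\lambda^k$ with principal symbol
$F$. It is bijective and $\fG$-equivariant, and it is given by
\begin{equation}\label{Q}
\cQ_\lambda(F)=z_k^k\cdot P
\qquad\text{for any }P\in\cD^k_\lambda\text{ with }\sigma_k(P)=F.
\end{equation}
\end{pro}

\begin{proof}
By Proposition~\ref{Central}, $z_k$ maps $\cD^\ell_\lambda$ into
$\cD_\lambda^{\ell-1}$ for $\ell<k$. Its $k$-th power therefore kills
$\cD_\lambda^{k-1}$, and (\ref{Q}) does not depend on $P$. Moreover
$\sigma_k(z_k^k\cdot P)=z_k^k\cdot F=F$, which also gives bijectivity, by
induction on the order. The map is equivariant because $z_k$ commutes with
$\fg$ and is fixed by the adjoint action of the connected group $\fG$. If
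$\cQ'$ is another such map, then
$\cQ'(F)=\cQ'(z_k^k\cdot F)=z_k^k\cdot\cQ'(F)=\cQ_\lambda(F)$.
\end{proof}

The last argument applies to each degree separately. In degrees $0$ and $1$ it
gives
\begin{equation}\label{Low}
\cQ_\lambda(f)=f,\qquad\cQ_\lambda(X)=L^\lambda_X
\qquad(f\in\cS_0,\ X\in\cS_1).
\end{equation}

\subsection{The star-product and its properties}

For $F\in\cS_k$ and $G\in\cS_\ell$, define $B^\lambda_r(F,G)\in\cS_{k+\ell-r}$
and the product $\star_\lambda$ by
\begin{equation}\label{Br}
\cQ_\lambda(F)\,\cQ_\lambda(G)=\sum_{r\geq0}\cQ_\lambda\big(B_r^\lambda(F,G)\big),
\qquad
F\star_\lambda G=\sum_{r\geq0}\nu^rB_r^\lambda(F,G).
\end{equation}
This is the composition of operators, carried over to $\cS$, with the power of
$\nu$ recording the loss of degree. It is therefore associative, and invariant
under both $\fG$ and $\fg$. Taking principal symbols gives
\begin{equation}\label{First}
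B_0^\lambda(F,G)=FG,\qquad B_1^\lambda(F,G)-B_1^\lambda(G,F)=\{F,G\}.
\end{equation}

\begin{pro}\label{Exists}
The product $\star_{1/2}$ is a homogeneous star-product, invariant under $\fG$
and under $\fg$.
\end{pro}

\begin{proof}
Only the coefficient of $\nu$ remains to be checked. Integration pairs
$\lambda$-densities with compactly supported $(1-\lambda)$-densities. The
resulting transposition $\cD_{1-\lambda}\to\cD_\lambda$ is $\fg$-equivariant,
reverses products, and multiplies $\sigma_k$ by $(-1)^k$. By the uniqueness in
Proposition~\ref{Quant}, it sends $\cQ_{1-\lambda}(F)$ to
$(-1)^k\cQ_\lambda(F)$ for $F\in\cS_k$. Transposing (\ref{Br}), we get
\begin{equation}\label{Parity}
B_r^\lambda(G,F)=(-1)^rB_r^{1-\lambda}(F,G).
\end{equation}
So $B_1^{1/2}$ is skew-symmetric, and (\ref{First}) gives
$B_1^{1/2}(F,G)=\half\{F,G\}$.
\end{proof}

\begin{rmk}\label{Properties}
The further properties noted in \cite{DEO} can be read off. By (\ref{Low}) and
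equivariance, $1$ is a unit, and
$X\star_\lambda F-F\star_\lambda X=\nu\{X,F\}$ for $X\in\fg$ (strong
invariance). By uniqueness, $\cQ_\lambda$ commutes with complex conjugation.
Since $\bar\nu=-\nu$, formula (\ref{Parity}) then gives the symmetry
$\overline{F\star_{1/2}G}=\overline G\star_{1/2}\overline F$.
\end{rmk}

\section{Uniqueness of the invariant star-product}\label{Uniqueness}

\subsection{The homogeneous case}

\begin{thm}[{\cite[Theorem~5.1]{DEO}}]\label{Main}
The algebra $\cS$ carries exactly one homogeneous $\fG$-invariant star-product,
namely $\star_{1/2}$. The same holds with $\fg$ in place of $\fG$.
\end{thm}

\begin{proof}
Existence is Proposition~\ref{Exists}. Suppose that two homogeneous invariant
star-products agree below order $r$, where $r\geq2$, and let $C=B_r-B'_r$ be
the difference of their terms of order $r$. By induction, it suffices to show
that $C=0$.

Subtracting the coefficients of $\nu^r$ in the two associativity identities
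gives
$$
C(FG,H)+C(F,G)\,H=C(F,GH)+F\,C(G,H).
$$
This says that the $\bbC[\eps]$-bilinear product
$$
F\circ G=FG+\eps\,C(F,G)
$$
on $\cS\oplus\eps\cS$, where $\eps^2=0$, is associative.

\emph{Functions and vector fields commute for $\circ$.} Since $C$ lowers the
degree by $r\geq2$, we have
\begin{equation}\label{Module}
f\circ F=F\circ f=fF\qquad(f\in\cS_0,\ F\in\cS_0\oplus\cS_1).
\end{equation}
For the same reason, if $X,Y\in\cS_1$, then
$X\circ Y-Y\circ X=\eps\,\omega(X,Y)$ with $\omega(X,Y)\in\cS_0$. By
(\ref{Module}) and associativity,
$$
(fX)\circ Y-Y\circ(fX)=f\circ(X\circ Y-Y\circ X),
$$
that is, $\omega(fX,Y)=f\,\omega(X,Y)$. Thus $\omega$ is a smooth $2$-form on
$M$, and it is invariant because $C$ is. In the dense chart, invariance under
translations makes its coefficients constant. Then $0=L_E\,\omega=2\omega$, and
so $X\circ Y=Y\circ X$.

\emph{The map $C$ vanishes.} By (\ref{Module}) and the previous step,
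$\cS_0\oplus\cS_1$ generates under $\circ$ a commutative $\cS_0$-algebra with
unit $1$, into which $\cS_1$ maps $\cS_0$-linearly. The universal property of
the symmetric algebra (\ref{Sym}) yields an algebra homomorphism
$\varphi:\cS\to(\cS\oplus\eps\cS,\circ)$ equal to the identity on
$\cS_0\oplus\cS_1$. Expanding
$\varphi(X_1\cdots X_k)=X_1\circ\cdots\circ X_k$, for $X_j\in\cS_1$, we find
$\varphi=\Id+\eps A$, where $A$ vanishes on $\cS_0\oplus\cS_1$ and
$$
A(X_1\cdots X_k)=\sum_{j=2}^kC(X_1\cdots X_{j-1},X_j)\,X_{j+1}\cdots X_k .
$$
These products span $\cS_k$, so the formula shows that $A$ is invariant and
lowers the degree by $r$. By Corollary~\ref{Degree}, $A=0$. Hence
$F\circ G=\varphi(F)\circ\varphi(G)=\varphi(FG)=FG$ for all $F,G\in\cS$, and
$C=0$.
\end{proof}

\begin{rmk}
The theorem extends to locally flat manifolds. For $\fg$-invariance,
Lemma~\ref{Group} is not needed, and the proof applies without change to any
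open subset of $M$. The construction (\ref{Q}), (\ref{Br}) commutes with
restriction to open subsets. On a manifold with a flat projective or conformal
structure, the products built in adapted charts therefore agree on overlaps, by
uniqueness. They glue to the only homogeneous star-product that is local over
the base and $\fg$-invariant in each chart. Locality is assumed here only to
give a meaning to invariance under a local action.
\end{rmk}

\subsection{Failure of uniqueness up to $\fG$-equivalence and
reparametrization}\label{NonHomog}

A \emph{$\fG$-equivalence} is an isomorphism of star-products of the form
$\Phi=\Id+\nu\Phi_1+\nu^2\Phi_2+\cdots$, where the $\Phi_j:\cS\to\cS$ are
$\fG$-invariant linear maps. A \emph{reparametrization} is a substitution
$\nu\mapsto\nu+a_2\nu^2+\cdots$. According to \cite[Theorem~5.7]{DEO}, these
operations relate any two $\fG$-invariant star-products. We obtain a
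counterexample by letting the weight $\lambda$ depend on $\nu$.

\begin{pro}\label{Counter}
Substituting $\lambda=\half+\nu$ in $\star_\lambda$ gives a star-product
$\tstar$, invariant under $\fG$ and $\fg$, which is not related to
$\star_{1/2}$ by $\fG$-equivalences and reparametrizations.
\end{pro}

\begin{proof}
A choice of volume density identifies all the filtered algebras $\cD_\lambda$
with $\cD_0$, and then $L_X^\lambda=X+\lambda\,\mathrm{div}X$. By (\ref{Q}),
$\cQ_\lambda(F)$ is a polynomial in $\lambda$ for each $F$. Solving (\ref{Br})
for $r=0,1,2,\ldots$ in turn shows that each $B_r^\lambda(F,G)$ is a polynomial
in $\lambda$ as well. So the substitution makes sense. It preserves
associativity and invariance, which are polynomial identities in $\lambda$ and
$\nu$. As $B_0^\lambda$ does not depend on $\lambda$, the products $\tstar$ and
$\star_{1/2}$ agree modulo $\nu^2$. Thus $\tstar$ has the form (\ref{star}).

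For $f\in\cS_0$ and $X\in\cS_1$ we have the operator identity
$$
fL^\lambda_X+L^\lambda_Xf=2L^\lambda_{fX}+(1-2\lambda)\,X(f).
$$
With (\ref{Low}), this gives
$$
f\star_{1/2}X+X\star_{1/2}f=2fX,
\qquad
f\tstar X+X\tstar f=2fX-2\nu^2X(f).
$$
So the anticommutator of $\cS_0[[\nu]]$ with $\cS_1[[\nu]]$ lies in
$\cS_1[[\nu]]$ for $\star_{1/2}$, but not for $\tstar$. Reparametrizations
preserve this property. So do $\fG$-equivalences, since they map each
$\cS_k[[\nu]]$ onto itself by Corollary~\ref{Degree}.
\end{proof}

The arguments of Remark~\ref{Properties} show that $\tstar$ is also unital,
strongly invariant and symmetric, so these conditions would not save the
statement.

\begin{rmk}
The step that fails in \cite{DEO} is Lemma~5.9, which claims that an invariant
Hochschild coboundary has an invariant primitive. Its proof takes the primitive
to be a differential operator of finite order on $T^*M$. In an affine chart of
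$\bbR\mathrm{P}^n$, this misses the operator $(2\cE+n+1)^{-1}\mathrm{D}$, where
$\cE=\xi_i\partial_{\xi_i}$ and $\mathrm{D}=\partial_{x^i}\partial_{\xi_i}$.
Its coboundary is a non-zero multiple of
$\partial B_1^\lambda/\partial\lambda$; see \cite[Theorem~1.1]{Fox}, where the
polynomial dependence on the weight is also recorded. This coboundary is
invariant and lowers the degree, so by Corollary~\ref{Degree} it has no
invariant primitive.
\end{rmk}

\section{Conclusion and outlook}\label{Conclusion}

Apart from Lemma~\ref{Group}, the geometry entered only through (G1) and (G2);
the form of the inversions was never used. For $\fg$-invariance,
Proposition~\ref{Quant} and Theorem~\ref{Main} therefore hold whenever these
two conditions do, for example on real Grassmannians and on Lagrangian
Grassmannians.

Two questions are not addressed here. The elements $z_k$ are not given in
closed form, so we do not recover the explicit projective formula of
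\cite[Section~6]{DEO}. Nor do we classify the non-homogeneous invariant
star-products. The proof of Proposition~\ref{Counter} produces one for every
series $\lambda\in\half+\nu\,\bbC[[\nu]]$ other than $\half$, and a
classification will have to include this parameter.

\begin{thebibliography}{99}

\bibitem{BFFLS}
F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz and D.~Sternheimer,
\emph{Deformation theory and quantization I, II},
Ann. Physics \textbf{111} (1978), 61--110, 111--151.

\bibitem{BM}
F.~Boniver and P.~Mathonet,
\emph{IFFT-equivariant quantizations}, arXiv:math/0109032.

\bibitem{Bry}
R.~Brylinski,
\emph{Equivariant deformation quantization for the cotangent bundle of a flag
manifold}, arXiv:math/0010258.

\bibitem{CS}
A.~\v{C}ap and J.~\v{S}ilhan,
\emph{Equivariant quantizations for AHS-structures}, arXiv:0904.3278.

\bibitem{CMZ}
P.~Cohen, Yu.~Manin and D.~Zagier,
\emph{Automorphic pseudodifferential operators},
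in: Algebraic Aspects of Integrable Systems, Birkh\"auser, 1997, 17--47.

\bibitem{DEO}
C.~Duval, A.~M.~El Gradechi and V.~Ovsienko,
\emph{Projectively and conformally invariant star-products},
arXiv:math/0301052; Comm. Math. Phys. \textbf{244} (2004), 3--27.

\bibitem{DLO}
C.~Duval, P.~Lecomte and V.~Ovsienko,
\emph{Conformally equivariant quantization: existence and uniqueness},
Ann. Inst. Fourier \textbf{49} (1999), 1999--2029.

\bibitem{Fox}
D.~J.~F.~Fox,
\emph{Projectively invariant star products}, arXiv:math/0504596.

\bibitem{Ger}
M.~Gerstenhaber,
\emph{On the deformation of rings and algebras},
Ann. of Math. \textbf{79} (1964), 59--103.

\bibitem{Kro}
J.~Kroeske,
\emph{Invariant bilinear differential pairings on parabolic geometries},
thesis, arXiv:0904.3311.

\bibitem{LO}
P.~Lecomte and V.~Ovsienko,
\emph{Projectively equivariant symbol calculus},
Lett. Math. Phys. \textbf{49} (1999), 173--196.

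\bibitem{Mei1}
G.~H.~Meisters,
\emph{Translation-invariant linear forms and a formula for the Dirac measure},
Bull. Amer. Math. Soc. \textbf{77} (1971), 120--122.

\bibitem{Mei2}
G.~H.~Meisters,
\emph{Linear operators commuting with translations on $\cD(\mathbf{R})$ are
continuous}, Proc. Amer. Math. Soc. \textbf{106} (1989), 1079--1083.

\bibitem{Mic}
J.-P.~Michel,
\emph{Conformally equivariant quantization -- a complete classification},
SIGMA \textbf{8} (2012), 022.

\end{thebibliography}

\end{document}
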